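\documentclass{article}
\usepackage{amsmath,amssymb}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\H{\mathcal H}
\def\F{\mathcal F}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fred}{Fred}
\newenvironment{stmt}[1]{\par\bigskip\noindent\textbf{#1}\ \ \itshape}{\par\bigskip}
\newenvironment{pf}{\par\noindent\textbf{Proof}\ \ }{\ $\Box$\par\bigskip}

\title{The twisted Chern character and the bundle of frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In [AS1] Atiyah and Segal developed the $K$-theory $K_P^*(X)$ of a space $X$ twisted by a bundle $P$ of projective Hilbert spaces, and in the sequel [AS2] they determined it over the reals. Let $\eta$ be a closed 3-form representing the class of $P$, and let $H^*_\eta(X)$ be the cohomology of the operator $d-\eta$. Their main theorem ([AS2], Propositions 7.4 and 7.5) makes three assertions:
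\begin{enumerate}
\item[(1)] there is a functorial Chern character $K^*_P(X)\to H^*_\eta(X)$;
\item[(2)] it induces an isomorphism $K^*_P(X)\otimes\R\cong H^*_\eta(X)$;
\item[(3)] over $\R$ the differentials of the Atiyah--Hirzebruch spectral sequence of $K_P^*(X)$ are the Massey products $x\mapsto-\{\eta,\dots,\eta,x\}$.
\end{enumerate}
In (2) and (3) it is understood that $X$ has the homotopy type of a finite complex, since (2) fails for an infinite discrete set. This paper gives a short proof of the theorem.

\bigskip

The work in the existing proofs lies in constructing the character. In [AS2] one passes to the universal bundle of Fredholm operators over $K(\Z,3)$, replaces the base by the rationally equivalent $S^3$, computes the Wang sequence, and builds a universal form one degree at a time. Freed, Hopkins and Teleman [FHT] find a Sullivan model of the same bundle and apply rational homotopy theory. Other constructions use connections subject to trace-class conditions [BCMMS], finite-dimensional approximations of Fredholm families [GT], or cyclic homology [MS]. One can also rationalize a bundle of spectra, but the result must then be identified with the cohomology of $d-\eta$ (cf.\ [BN]).

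\bigskip

We shall see that the classical Chern character already does the work. Let $\pi:Q\to X$ be the bundle of frames of $P$. On $Q$ both twistings disappear, for $\pi^*P$ is trivial and $\pi^*\eta=dB$. There are therefore two maps into the ordinary cohomology of $Q$:
\[
K_P^*(X)\ \overset{\alpha}{\longrightarrow}\ \prod_n H^n(Q;\R)\ \overset{\beta}{\longleftarrow}\ H^*_\eta(X),
\]
\[
\alpha(\xi)=\ch(\pi^*\xi),\qquad \beta(x)=[e^{-B}\pi^*x].
\]
When $X$ is a point we have $Q\simeq\C P^\infty$, and both maps take $1$ to $e^{-u}$, where $u$ generates $H^2$. No coefficient of the exponential series is zero, so the individual components $\alpha_n\otimes\R$ and $\beta_n$ are bijective for $n\ge0$. By the five lemma they are bijective for every finite complex $X$ once $n\geq\dim X$. \emph{The twisted Chern character is $\beta_n^{-1}\alpha_n$.} Thus (1) and (2) are proved together. We need neither the rational homotopy type of $K(\Z,3)$ nor the cohomology of the space of Fredholm operators, and we use no models or connections.

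\bigskip

The closest earlier work is that of Bunke, Schick and Spitzweck. Using sheaf theory on stacks, they showed that twisted de Rham cohomology is the cohomology in high degrees of the gerbe associated to $P$, which has the homotopy type of $Q$ ([BSS1], \S1.3). The bijectivity of $\beta_n$ is in substance their theorem, though we prove it afresh. Their periodicity operator [BSS2] corresponds to the term linear in $u$ in our formula (3.4). On the side of $K$-theory, Khorami [Kh] computed twisted $K$-homology from the $K$-homology of $Q$. The exponential factor is familiar from the Chern--Weil formula of [BCMMS]. What appears to be new is that a single component of the classical character on $Q$ both defines the twisted character and shows it to be an isomorphism.

\bigskip

Section 2 recalls the definition of twisted cohomology. Assertions (1) and (2) are proved in Sections 3 and 4, and (3) in Section 5. The rest is supplementary. Section 6 shows that the character is unique and multiplicative, and the Appendix checks that every odd differential from $d_3$ onwards can be non-zero.

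\section{Twisted cohomology}

A \emph{form} on a simplicial set is a family of smooth forms, one on each simplex, compatible with faces and degeneracies. We use the de Rham theorem in the following version ([Su], [D]): the forms make up a commutative differential graded algebra, restriction to a subcomplex is surjective, and integration identifies the cohomology of the algebra with the real cohomology ring. For a space $X$ we write $\Omega(X)$ for the forms on its singular complex, and $\Omega(X,Y)$ for those which vanish on $Y$. The only forms on a point are the constants.

Cohomology has real coefficients unless others are shown. Inhomogeneous forms may have infinitely many components, and $H^{**}=\prod_n H^n$, graded mod 2.

If $\eta$ is a closed 3-form then $D=d-\eta$ has square zero. Its cohomology on $\Omega(X,Y)$ is the mod 2 graded group $H^*_\eta(X,Y)$.

\begin{stmt}{Lemma (2.1)}
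Let $A$ be a commutative differential graded algebra containing $\eta$, and let $\phi$ be a map of non-negatively graded differential $A$-modules. If $\phi$ induces an isomorphism of $d$-cohomology, it induces one of $D$-cohomology.
\end{stmt}

\begin{pf}
Passing to the mapping cone, we must show that a $d$-acyclic module which is bounded below is $D$-acyclic. The lowest component of a $D$-cocycle $x$ is $d$-closed, so it is $dy$ for some $y$, and $x-Dy$ is a $D$-cocycle beginning in a higher degree. Repeat the step. The successive $y$'s have increasing degrees, and $D$ takes their sum to $x$.
\end{pf}

It follows that $H^*_\eta$ is a \emph{cohomology theory over $X$}. By this we mean a functor on CW pairs equipped with a map to $X$ which has long exact sequences, satisfies excision, and inverts those maps over $X$ which are homotopy equivalences. It also takes disjoint unions to products.

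When $X$ is a manifold, $\Omega(X)$ and the usual de Rham complex both map quasi-isomorphically to the forms on the smooth singular complex, the first of them surjectively. So a closed de Rham 3-form lifts to a closed element of $\Omega(X)$, and by the lemma the two define the same twisted cohomology.

Finally, multiplication by $e^\zeta$, for a 2-form $\zeta$, is an isomorphism $H^*_\eta\to H^*_{\eta+d\zeta}$. It depends on $\zeta$ only modulo exact forms. For if $\zeta$ is exact then $e^\zeta-1=d\theta$ for some $\theta$, and $(d\theta)x=D(\theta x)$ when $Dx=0$.

\section{The bundle of frames}

Let $\H$ be a separable Hilbert space of infinite dimension, and let $G=PU(\H)$, with the norm topology. Let $L$ be the line bundle on $G$ whose fibre at $g$ is the line of operators spanned by a unitary representative of $g$. Its circle bundle is $U(\H)$, which is contractible [Ku]. Hence $G\simeq\C P^\infty$, and
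\[
H^*(G)=\R[u],\qquad u=c_1(L).
\]

Let $P$ be a projective bundle with structure group $G$ on a CW complex $X$. (The norm topology involves no loss of generality, by [AS1], Proposition 2.1.) Its \emph{bundle of frames} is the principal $G$-bundle $\pi:Q\to X$ whose points over $x$ are the isomorphisms $\mathbb P(\H)\to P_x$. We write $Q_Y$ for the part over a subcomplex $Y$.

By definition $K^0_P(X,Y)$ consists of the homotopy classes of sections of $Q\times_G\Fred(\H)$ which are invertible over $Y$. Such a section is the same thing as a map
\begin{equation}
F:Q\to\Fred(\H),\qquad F(qg)=g^{-1}F(q)g, \tag{3.1}
\end{equation}
invertible on $Q_Y$. The odd group is defined by taking the product with $(I,\partial I)$. We need only the basic fact ([AS1], \S\S3--4) that these groups form a mod 2 graded cohomology theory, natural for maps of projective bundles, which is ordinary $K$-theory when the bundle is trivialized.

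\bigskip

Suppose, as we may, that $X$ is connected. The real class of $P$ is $\tau(u)$, where $\tau$ is the transgression in the exact sequence
\[
0\to H^2(X)\to H^2(Q)\to H^2(G)\overset{\tau}{\longrightarrow}H^3(X).
\]
This fixes its sign as in [AS2]. By the definition of transgression, for each closed form $\eta$ representing $\tau(u)$ there is a 2-form $B$ on $Q$ such that
\begin{equation}
dB=\pi^*\eta,\qquad B\text{ represents $u$ on each fibre.} \tag{3.2}
\end{equation}
We call $(\eta,B)$ a \emph{$B$-field} for $P$, and we choose one.

Since $\pi^*P$ has a tautological trivialization, a twisted class $\xi$ pulls back to an ordinary class $\pi^*\xi\in K^*(Q,Q_Y)$. In terms of (3.1) we just forget that $F$ is equivariant. On the other hand (3.2) gives
\[
d(e^{-B}\pi^*x)=e^{-B}\pi^*(Dx).
\]
So we have two transformations of cohomology theories over $X$:
\begin{align*}
\alpha&:K^*_P(X,Y)\to H^{**}(Q,Q_Y), & \alpha(\xi)&=\ch(\pi^*\xi),\\
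\beta&:H^*_\eta(X,Y)\to H^{**}(Q,Q_Y), & \beta(x)&=[e^{-B}\pi^*x].
\end{align*}
Here $\ch$ is the classical Chern character [AH]. It does not matter that $Q$ is not compact. A real cohomology class is the same thing as a compatible system of classes on the finite complexes mapping to the space, so $\ch$ can be defined, and its identities checked, on these.

The only calculation we need describes the effect of the action $m:Q\times G\to Q$.

\begin{stmt}{Lemma (3.3)}
Every class $c$ in the image of $\alpha$ or of $\beta$ satisfies
\begin{equation}
m^*c=c\times e^{-u}. \tag{3.4}
\end{equation}
\end{stmt}

\begin{pf}
Let $p:Q\times G\to Q$ be the projection.

For $\alpha$ it is enough, by suspension, to treat an even class, given by a family $F$ as in (3.1). The fibre of $L^{-1}$ at $g$ is the line of operators $a$ representing $g^{-1}$. Evaluation $a\otimes h\mapsto a(h)$ trivializes $L^{-1}\otimes\H$, and it carries $1\otimes F(q)$ to $g^{-1}F(q)g=F(qg)$. Thus $m^*[F]=L^{-1}\cdot p^*[F]$, and we apply $\ch$.

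For $\beta$, the form $C=m^*B-p^*B$ is closed, because $\pi m=\pi p$. It vanishes on $Q\times\{1\}$ and represents $u$ on each $\{q\}\times G$. As $H^1(G)=0$, the K\"unneth formula shows that its class is $1\times u$. Now use
\[
m^*(e^{-B}\pi^*x)=e^{-C}\,p^*(e^{-B}\pi^*x).
\]
\end{pf}

\section{The Chern character}

We use the usual comparison theorem for cohomology theories, keeping track of the range of degrees.

\begin{stmt}{Lemma (4.1)}
Let $(X,Y)$ be a finite-dimensional CW pair, and $\phi:h\to h'$ a transformation of $\Z$-graded cohomology theories over $X$. Assume either that $X$ is finite or that both theories take disjoint unions to products. If $\phi$ is bijective on points in all degrees $n\ge0$, then it is bijective on $(X,Y)$ in all degrees $n\ge\dim X$.
\end{stmt}

\begin{pf}
Let $X_p$ be the union of $Y$ and the $p$-skeleton, so that $X_{-1}=Y$. By excision and suspension, $h^n(X_p,X_{p-1})$ is a product of groups $h^{n-p}(\text{point})$, one for each $p$-cell outside $Y$, and likewise for $h'$. So $\phi$ is bijective on this pair for $n\geq p$. Suppose inductively that it is bijective on $(X_{p-1},Y)$ for $n\ge p-1$. If $n\ge p$ it is then bijective on the four outer terms of
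\begin{multline*}
h^{n-1}(X_{p-1},Y)\to h^n(X_p,X_{p-1})\to h^n(X_p,Y)\\
\to h^n(X_{p-1},Y)\to h^{n+1}(X_p,X_{p-1}),
\end{multline*}
and hence on the middle one.
\end{pf}

Regard $K_P^*$ and $H_\eta^*$ as $\Z$-graded theories of period 2. Taking the components of $\alpha$ and $\beta$ in degree $n$, we get transformations of $\Z$-graded theories
\[
K^n_P(X,Y)\ \overset{\alpha_n}{\longrightarrow}\ H^n(Q,Q_Y)\ \overset{\beta_n}{\longleftarrow}\ H^n_\eta(X,Y).
\]
Over a point $Q=G$, and restricting (3.4) to $\{1\}\times G$ gives $\alpha(1)=\beta(1)=e^{-u}$. If $n$ is odd the three groups of a point are zero. If $n=2j\ge0$ they are $\Z$, $\R u^j$ and $\R$, and both maps take $1$ to $(-u)^j/j!\neq0$. The lemma therefore shows that \emph{$\beta_n$ is bijective for $n\geq\dim X$, and so is $\alpha_n\otimes\R$ if $X$ is finite.}

It remains to see that $\beta_n^{-1}\alpha_n$ does not depend on $n$. Let $\xi$ be a class of the same parity as $n\ge\dim X$, and put
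\[
x=\beta_n^{-1}\alpha_n(\xi),\qquad c=\alpha(\xi)-\beta(x).
\]
Then $c_n=0$. By (3.4) the coefficient of $u^j$ in $m^*c_n$ is $(-1)^jc_{n-2j}/j!$, so all the lower components of $c$ vanish as well. Hence every smaller admissible value of $n$ gives the same $x$. Since $n$ can be arbitrarily large, $\beta(x)=\alpha(\xi)$. We define $\ch(\xi)=x$, and have proved

\begin{stmt}{Proposition (4.2)}
For a finite-dimensional CW pair $(X,Y)$ the map $\beta$ is injective, and there is a unique homomorphism
\[
\ch:K^*_P(X,Y)\to H^*_\eta(X,Y)
\]
such that $\beta\circ\ch=\alpha$, that is,
\[
[e^{-B}\,\pi^*\ch(\xi)]=\ch(\pi^*\xi).
\]
If $X$ is finite then $\ch\otimes\R$ is an isomorphism.
\end{stmt}

The formal properties follow from the injectivity of $\beta$. The character commutes with coboundaries, and with pulling back $P$ together with its $B$-field, because $\alpha$ and $\beta$ do. If $Q=X\times G$ we can use the \emph{standard} $B$-field, in which $\eta=0$ and $B$ comes from $G$. Restriction to $X\times\{1\}$ then shows that $\ch$ is the classical character.

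\bigskip

We can also remove the choice of $B$-field. Let $C$ be a 2-form on $Q$ which is exact on the fibres, with $dC=\pi^*\theta$ for a closed form $\theta$. Then
\begin{equation}
C=\pi^*\zeta+(\text{an exact form}),\qquad d\zeta=\theta, \tag{4.3}
\end{equation}
for a form $\zeta$ which is unique modulo exact forms. Indeed $[\theta]=\tau(0)=0$, so $\theta=d\zeta_0$ for some $\zeta_0$, and by the exact sequence of Section 3 the class of $C-\pi^*\zeta_0$ comes from a unique class in $H^2(X)$.

Applying this to the difference $C=B'-B$ of two $B$-fields, we obtain isomorphisms $e^\zeta:H^*_\eta\to H^*_{\eta'}$. They form a transitive system, by the uniqueness of $\zeta$. In the language of [AS2] the $B$-fields index a \emph{coherent family} $\F_P$ of 3-forms, and we write $H^*_{\F_P}$ for the groups $H^*_\eta$ identified in this way. By (4.3) we have $\beta'\circ e^\zeta=\beta$, and so $\ch'=e^\zeta\ch$. This gives assertions (1) and (2).

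\begin{stmt}{Proposition (4.4)}
On finite-dimensional complexes, and in particular on smooth manifolds, there is a homomorphism
\[
\ch:K^*_P(X)\to H^*_{\F_P}(X)
\]
which is functorial in $(X,P)$ and extends the classical Chern character. When $X$ has the homotopy type of a finite complex it induces an isomorphism $K_P^*(X)\otimes\R\cong H^*_{\F_P}(X)$.
\end{stmt}

\section{The higher differentials}

Let $X$ be a finite complex. The Atiyah--Hirzebruch spectral sequence of a cohomology theory over $X$ is derived from the exact sequences of the pairs of skeletons $(X^p,X^{p-1})$. By (4.2) the Chern character identifies the spectral sequence of $K^*_P\otimes\R$ with that of $H^*_\eta$. Both have the real cellular cochains as $E_1$, and on these the map is the identity, since $\ch(1)=1$ at each point.

We next replace the filtration by skeletons with the filtration by the degree of forms. From $E_2$ onwards the spectral sequence is a homotopy invariant, so we may take $X$ to be a simplicial complex. Let $A$ be the algebra of forms on the simplexes of the triangulation. By (2.1) our spectral sequence is that of $(A,D)$, filtered by the ideals $A(X,X^{p-1})$. A form of degree at least $p$ vanishes on every simplex of dimension less than $p$, so
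\[
A^{\ge p}\subset A(X,X^{p-1}).
\]
This inclusion maps the spectral sequence of the degree filtration, whose $E_1$ is $(A,d)$, to ours.

On $E_1$ the map is integration, $A^p\to C^p(X;\R)$. To see this, write $\eta=d\zeta$ on a $p$-simplex $\sigma$. Multiplication by $e^{-\zeta}$ turns twisted into ordinary cohomology on all subcomplexes of $\sigma$, and it changes neither $p$-forms nor values at vertices. So the suspension isomorphism $H^*_\eta(\sigma,\partial\sigma)\cong\R$ takes a $p$-form to its integral, as it does in ordinary cohomology. By the de Rham theorem the two spectral sequences therefore agree from $E_2$ onwards. From that stage the degree spectral sequence is unchanged by quasi-isomorphisms, so it can equally be computed in $\Omega(X)$, or in the de Rham complex of a manifold.

\bigskip

The last step is the elementary calculation of [AS2], \S6 (cf.\ also [LLW]), which we repeat. A \emph{defining system of length $k$} for a class $[x_0]\in H^p(X)$ is a sequence of forms $x_0,\dots,x_{k-1}$, with $x_i$ of degree $p+2i$, such that
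\begin{equation}
dx_0=0,\qquad dx_i=\eta x_{i-1}\quad(0<i<k). \tag{5.1}
\end{equation}
The form $\eta x_{k-1}$ is then closed. By definition it represents the \emph{Massey product} $\{\eta,\dots,\eta,x_0\}$, in which $\eta$ occurs $k$ times. (The primitives for products of $\eta$ with itself are taken to be zero, as $\eta^2=0$.)

In the degree filtration, $[x_0]$ survives to $E_r$ exactly when $x_0$ can be completed to a form $x=x_0+x_1+\cdots$, with $x_i$ of degree $p+2i$, such that $Dx$ vanishes in degrees below $p+r$. Its differential $d_r$ is then represented by the component of $Dx$ in degree $p+r$. Now
\[
Dx=dx_0+\sum_{i\ge1}(dx_i-\eta x_{i-1}),
\]
and the $i$th term has degree $p+2i+1$. So $d_r=0$ for even $r$. For $r=2k+1$ the condition of survival is (5.1), and the differential is represented by $dx_k-\eta x_{k-1}$. This proves assertion (3), in the following form.

\begin{stmt}{Proposition (5.2)}
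Let $X$ be a finite complex. In the Atiyah--Hirzebruch spectral sequence of $K_P^*(X)\otimes\R$ the even differentials vanish. For $k\ge1$ a class $[x_0]\in H^p(X;\R)$ survives to $E_{2k+1}$ if and only if it has a defining system of length $k$, and for every such system
\[
d_{2k+1}[x_0]=-[\eta x_{k-1}]=-\{\underbrace{\eta,\dots,\eta}_{k},x_0\}
\]
in $E_{2k+1}$. In particular $d_3$ is multiplication by $-[\eta]$.
\end{stmt}

\noindent\textbf{Remark}\ \ With Sullivan's rational polynomial forms in place of smooth ones, the same proofs give (4.4) and (5.2) over the rationals.

\section{Uniqueness and products}

Two further properties of the character are established in [AS2]. Both follow from the injectivity of $\beta$.

Let $\theta:K^*_P(X)\to H^*_{\F_P}(X)$ be any transformation functorial in $(X,P)$. A map $f:W\to Q$ from a finite complex trivializes $(\pi f)^*P$. The form $\zeta$ of (4.3) which leads from the standard $B$-field to the pulled-back one is $f^*B$, as we see by restricting to $W\times\{1\}$. Functoriality therefore gives
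\begin{equation}
f^*\beta(\theta\xi)=\theta(f^*\pi^*\xi), \tag{6.1}
\end{equation}
where on the right $\theta$ is applied to an untwisted class. Since $f$ is arbitrary and $\beta$ is injective, $\theta$ is determined by its values on untwisted classes.

If $\theta$ is additive we can say more. Taking $X$ to be a point and $\xi=1$ in (6.1), we find $\theta(f^*L^{-1})=\lambda e^{-f^*u}$, where $\lambda=\theta(1)$. Every line bundle is of the form $f^*L^{-1}$. By the splitting principle $\theta=\lambda\ch$ on untwisted $K^0$, and hence on $K_P^0$.

\begin{stmt}{Proposition (6.2)}
The character of {\rm (4.4)} is the only functorial extension of the classical Chern character. Every additive functorial map $K^0_P\to H^0_{\F_P}$ is a constant multiple of it.
\end{stmt}

In particular it is the character of [AS2]. The 3-forms used there are pulled back from $BG$ by classifying maps, so they belong to the pull-backs of a universal $B$-field. The homotopy formula, applied to the universal $B$, shows that the transition forms used there satisfy (4.3).

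\bigskip

Now let $P$ and $P'$ be bundles on finite complexes $X$ and $X'$, with $B$-fields $(\eta,B)$ and $(\eta',B')$. Let $Q''$ be the bundle of frames of their tensor product on $X\times X'$. Having fixed an isomorphism $\H\otimes\H\cong\H$, we can tensor frames to get a map $t:Q\times Q'\to Q''$, and on the fibres $t^*u=u\times1+1\times u$. The proof of (4.3) applies to $Q\times Q'$, whose fibre is also simply connected. So we can alter any $B$-field on $Q''$ by a form from the base to make $\eta''=\eta+\eta'$ and $t^*B''-B-B'$ exact. Then
\[
t^*\beta(x\times x')=\beta(x)\times\beta(x'),\qquad
t^*\alpha(\xi\times\xi')=\alpha(\xi)\times\alpha(\xi'),
\]
the second because the classical character is multiplicative. The product
\[
H^*_\eta(X)\otimes H^*_{\eta'}(X')\to H^*_{\eta+\eta'}(X\times X')
\]
is bijective, by (4.1) applied in the variable $X$. Since $\beta\otimes\beta$ and the cross product in real cohomology are injective, the first formula shows that $t^*\beta$ is injective. The two formulae together now give

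\begin{stmt}{Proposition (6.3)}
The character is multiplicative: $\ch(\xi\times\xi')=\ch(\xi)\times\ch(\xi')$.
\end{stmt}

\section{Appendix}

The following examples, due to Elmer Rees (see the Appendix of [AS2]), show that $d_{2k+1}$ can be non-zero for every $k\geq1$.

Let $V$ have basis $y_1,\dots,y_k$, and put $Ny_1=0$ and $Ny_{i+1}=y_i$. Form the exterior algebra $\Lambda$ on $V$ and one further generator $z$, all of degree 1, with $dz=0$ and $dv=z\,Nv$ for $v\in V$. This is the cochain algebra of a nilpotent Lie algebra with rational structure constants. By the theorems of Mal'cev [M] and Nomizu [N] it embeds quasi-isomorphically in the de Rham complex of a compact nilmanifold $M$, and after rescaling the generators we may suppose $[z]$ integral. Take $X=M\times\C P^k$ and $\eta=z\omega$, where the K\"ahler form $\omega$ represents a generator of $H^2(\C P^k;\Z)$.

We can compute in $\Lambda\otimes\R[\omega]/(\omega^{k+1})$. Both $d$ and multiplication by $\eta$ preserve the number of factors from $V$, so a defining system for $y_1$ may be taken to have the form $x_i=\omega^iv_i$, with $v_i\in V$ and $v_0=y_1$. For $1\le i\le k$ the equation $dx_i=\eta x_{i-1}$ reads $Nv_i=v_{i-1}$. There is a system of length $k$, namely $v_i=y_{i+1}$. There is none of length $k+1$, because $N^k=0$. By (5.2), $d_{2k+1}[y_1]\neq0$.

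\section*{References}

\begin{description}
\item[{[AH]}] M.\,F. Atiyah and F. Hirzebruch, Vector bundles and homogeneous spaces. \emph{Proc. Symp. Pure Math.} \textbf{3}, Amer. Math. Soc., 1961, 7--38.
\item[{[AS1]}] M.\,F. Atiyah and G.\,B. Segal, Twisted $K$-theory. \emph{Ukrainian Math. Bull.} \textbf{1} (2004). arXiv:math/0407054.
\item[{[AS2]}] M.\,F. Atiyah and G.\,B. Segal, Twisted $K$-theory and cohomology. arXiv:math/0510674.
\item[{[BCMMS]}] P. Bouwknegt, A.\,L. Carey, V. Mathai, M.\,K. Murray and D. Stevenson, Twisted $K$-theory and $K$-theory of bundle gerbes. \emph{Comm. Math. Phys.} \textbf{228} (2002), 17--45.
\item[{[BN]}] U. Bunke and T. Nikolaus, Twisted differential cohomology. \emph{Algebr. Geom. Topol.} \textbf{19} (2019).
\item[{[BSS1]}] U. Bunke, T. Schick and M. Spitzweck, Sheaf theory for stacks in manifolds and twisted cohomology for $S^1$-gerbes. \emph{Algebr. Geom. Topol.} \textbf{7} (2007). arXiv:math/0603698.
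\item[{[BSS2]}] U. Bunke, T. Schick and M. Spitzweck, Periodic twisted cohomology and T-duality. \emph{Ast\'erisque} \textbf{337} (2011). arXiv:0805.1459.
\item[{[D]}] J.\,L. Dupont, \emph{Curvature and Characteristic Classes.} Lecture Notes in Math. \textbf{640}, Springer, 1978.
\item[{[FHT]}] D.\,S. Freed, M.\,J. Hopkins and C. Teleman, Twisted equivariant $K$-theory with complex coefficients. \emph{J. Topology} \textbf{1} (2008), 16--44.
\item[{[GT]}] K. Gomi and Y. Terashima, Chern--Weil construction for twisted $K$-theory. \emph{Comm. Math. Phys.} \textbf{299} (2010), 225--254.
\item[{[Kh]}] M. Khorami, A universal coefficient theorem for twisted $K$-theory. arXiv:1001.4790.
\item[{[Ku]}] N.\,H. Kuiper, The homotopy type of the unitary group of Hilbert space. \emph{Topology} \textbf{3} (1965), 19--30.
\item[{[LLW]}] W. Li, X. Liu and H. Wang, On a spectral sequence for twisted cohomologies. arXiv:0911.1417.
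\item[{[M]}] A.\,I. Mal'cev, On a class of homogeneous spaces. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{13} (1949), 9--32.
\item[{[MS]}] V. Mathai and D. Stevenson, On a generalized Connes--Hochschild--Kostant--Rosenberg theorem. \emph{Adv. Math.} \textbf{200} (2006). arXiv:math/0404329.
\item[{[N]}] K. Nomizu, On the cohomology of compact homogeneous spaces of nilpotent Lie groups. \emph{Ann. of Math.} \textbf{59} (1954), 531--538.
\item[{[Su]}] D. Sullivan, Infinitesimal computations in topology. \emph{Publ. Math. IH\'ES} \textbf{47} (1977), 269--331.
\end{description}

\end{document}
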